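\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\title[The Heisenberg group determinant congruence]{A short proof of the determinant congruence for the Heisenberg group of order $p^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Group determinant, Heisenberg group, groups of exponent $p$, Lind-Lehmer constant}
\subjclass[2020]{Primary: 11C20, 15B36; Secondary: 11R06, 20C05, 20D15}

\begin{document}

\begin{abstract}
Mossinghoff and Pinner proved that an integer group determinant for the Heisenberg group of order $p^3$ is congruent modulo $p^3$ to the sum of its variables raised to the power $p^3$. We give a short elementary proof, in which the only determinant to be evaluated is that of a single cycle. The proof works for every finite group of exponent $p$, and we find the determinants coprime to $p$ for all of these groups.

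The same argument yields a recent congruence of Panraksa for the other non-abelian group of order $p^3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. The \textit{group determinant} assigns to an element $F=\sum_{g\in G}a_g g$ of the group ring the value
\begin{equation}\label{defM}
M_G(F):=\det\left(a_{gh^{-1}}\right)_{g,h\in G}.
\end{equation}
A problem of Taussky-Todd is to describe the set
$$ \mathscr S(G):=\{M_G(F)\; :\; F\in\Z[G]\}. $$
When $G$ is a $p$-group, we follow \cite{MP} in writing $\mathscr S_1(G)$ for the members of this set that are not divisible by $p$. For a cyclic $p$-group every integer coprime to $p$ occurs, by work of Laquer \cite{Laquer} and Newman \cite{Newman}. For elementary abelian groups, De Silva and Pinner \cite{DP} showed that $\mathscr S_1(\Z_p^n)$ is the set
\begin{equation}\label{defT}
\mathscr T_n:=\{x\in\Z\; :\; x^{p-1}\equiv 1 \bmod p^n\}.
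\end{equation}
Results of this kind bear on Lind's version \cite{Lind} of Lehmer's problem, which for a finite group asks for the constant
$$ \lambda(G):=\frac{1}{|G|}\log\min\{|m|\; :\; m\in\mathscr S(G),\ |m|\geq 2\}. $$

For an odd prime $p$, the \textit{Heisenberg group} $H_p$ consists of the $p^3$ upper unitriangular $3\times3$ matrices over $\Z_p=\Z/p\Z$. In terms of the standard generators $x,y,z$, an element of $\Z[H_p]$ is a polynomial $F(x,y,z)=\sum_{0\leq i,j,k<p}a_{ijk}x^iy^jz^k$. Mossinghoff and Pinner \cite[Theorem~3.1]{MP} proved that every such $F$ satisfies
\begin{equation}\label{MPcong}
M_{H_p}(F)\equiv F(1,1,1)^{p^3} \bmod p^3.
\end{equation}
Their proof, the only earlier one known to us, starts from the Frobenius factorization. It expands the determinants of the irreducible representations of degree $p$, collects the terms into orbits, and compares the outcome with the product over the linear characters by means of two lemmas on symmetric functions.

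We prove \eqref{MPcong} without factoring the determinant. Both sides are multiplicative in $F$, and they are easily compared on a binomial $1-cg$. After inserting a variable $t$ and discarding its high powers, we can write $F$ as a product of such binomials. No irreducible representations, roots of unity or symmetric functions are needed. Apart from its order, the only property of $H_p$ that we use is that $g^p=1$ for all $g$.

The principle behind this reduction is an old one. Amitsur's formula \cite{Amitsur,RS} expresses the characteristic polynomial of a sum of matrices through those of their products, and it implies that a determinant on a group ring is controlled by the characteristic polynomials of the group elements; see \cite[\S1]{Chenevier}. In place of that formula we use the degree-by-degree factorization of a power series that is familiar from the theory of Witt vectors (see \cite{DKNP} for the non-commutative setting), and we prove what we need in Lemma~\ref{factor}. Among papers on integer group determinants, the closest in strategy is that of Panraksa \cite{Panraksa} on $\Z_{p^2}\rtimes\Z_p$. He also compares two multiplicative maps on generators. His generators are those of the unit group of $\mathbb F_p[\Z_p^2]$, and the comparison requires norm and trace computations in cyclotomic fields.

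Section~\ref{secExp} records two properties of $M_G$ and states our results for groups of exponent $p$, including \eqref{MPcong}. Their proofs are in Section~\ref{secProofs}. In Section~\ref{secLarger} we apply the method to some groups of larger exponent. The separate results of \cite{MP} on the determinants divisible by $p$ are not treated here.

\section{The groups of exponent $p$}\label{secExp}

\subsection{The determinant of a binomial}

Let $G$ have order $N$, and let $R$ be a commutative ring. Definition \eqref{defM} makes sense for $F\in R[G]$, as does the augmentation $\ve(F):=\sum_g a_g$, and both commute with homomorphisms of the coefficient ring. The matrix in \eqref{defM} represents left multiplication by $F$ in the basis $G$, so
\begin{equation}\label{mult}
M_G(F_1F_2)=M_G(F_1)M_G(F_2),\qquad \ve(F_1F_2)=\ve(F_1)\ve(F_2).
\end{equation}
If $g$ has order $d$, then left multiplication by $g$ permutes $G$ in $N/d$ cycles of length $d$. The permutation matrix $P$ of one such cycle has $\det(I-cP)=1-c^d$. Hence
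\begin{equation}\label{binomial}
M_G(1-cg)=(1-c^d)^{N/d}\qquad (c\in R).
\end{equation}

\subsection{The congruence and its consequences}

From now on $p$ is any prime and $n\geq1$.

\begin{theorem}\label{main}
Let $G$ be a group of order $N=p^n$ in which $g^p=1$ for every $g$. Then for all $F\in\Z[G]$,
$$ M_G(F)\equiv \ve(F)^{N} \bmod N. $$
\end{theorem}

An element of $H_p$ has the form $I+X$ with $X^3=0$, so $(I+X)^p=I+X^p=I$ for $p\geq3$. Since $\ve(F)=F(1,1,1)$, the case $G=H_p$ of Theorem~\ref{main} is exactly \eqref{MPcong}.

We can also extend \cite[Corollary~3.2]{MP} to all of these groups.

\begin{corollary}\label{coprime}
If $G$ has order $p^n$ and exponent $p$, then $\mathscr S_1(G)=\mathscr T_n$.
\end{corollary}

The inclusion $\mathscr S_1(G)\subseteq\mathscr T_n$ follows from Theorem~\ref{main} and Euler's theorem. The reverse inclusion needs no condition on the exponent.

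\begin{theorem}\label{achieve}
Every group $G$ of order $p^n$ has $\mathscr T_n\subseteq\mathscr S(G)$.
\end{theorem}

This was known for abelian groups \cite[Lemma~1]{PPV}, for $H_p$ \cite[Theorem~3.3]{MP}, and for $\Z_{p^2}\rtimes\Z_p$ \cite[Theorem~A(b)]{Panraksa}. Our proof iterates the construction in \cite{MP}. It plays no part in the proof of Theorem~\ref{main}.

For a group as in Theorem~\ref{main}, a determinant divisible by $p$ is divisible by $p^n$. When $p$ is odd, $\mathscr T_n$ is closed under negation and contains $p^n-1$, so Corollary~\ref{coprime} settles the Lind-Lehmer problem.

\begin{corollary}
If $p$ is odd and $G$ has order $p^n$ and exponent $p$, then
$$ \lambda(G)=\frac{1}{p^n}\log\min\{x\geq2\; :\; x\in\mathscr T_n\}. $$
\end{corollary}

\section{Proof of Theorems~\ref{main} and~\ref{achieve}}\label{secProofs}

With $N=|G|$, we take coefficients in the ring
$$ R:=\Z[t]/(N,\,t^{N+1}). $$
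The variable $t$ is central in $R[G]$.

\begin{lemma}\label{factor}
Every $U\in R[G]$ with $U\equiv1 \bmod t$ is a product of binomials $1-t^kg$ with $k\geq1$ and $g\in G$, repetitions being allowed.
\end{lemma}

\begin{proof}
We construct products $V_k$ of such binomials with $V_k\equiv U \bmod t^k$, starting from the empty product $V_1=1$. Given $V_k$, write
$$ V_k-U\equiv t^k\sum_{g\in G}b_g g \bmod t^{k+1}. $$
Since $N=0$ in $R$, we may take the $b_g$ to be non-negative integers. As $V_k\equiv1\bmod t$, we have, with the factors in any order,
$$ V_{k+1}:=V_k\prod_{g\in G}(1-t^kg)^{b_g}\equiv V_k-t^k\sum_{g\in G}b_g g\equiv U \bmod t^{k+1}. $$
Finally $V_{N+1}=U$, because $t^{N+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the binomial theorem, $A\equiv B\bmod p^j$ with $j\geq1$ implies $A^p\equiv B^p\bmod p^{j+1}$. Applying this $n-1$ times to $1-c^p\equiv(1-c)^p\bmod p$ gives
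\begin{equation}\label{power}
(1-c^p)^{N/p}=(1-c)^N\qquad (c\in R).
\end{equation}
Each $g\in G$ has order $1$ or $p$, so \eqref{binomial} and \eqref{power} show that the equation
\begin{equation}\label{identity}
M_G(U)=\ve(U)^N
\end{equation}
holds in $R$ for every binomial $U=1-t^kg$. By \eqref{mult} and Lemma~\ref{factor}, it then holds for every $U\equiv1\bmod t$.

Take $U=1+t(F-1)$. Computed in $\Z[t]$, the two sides of \eqref{identity} are polynomials of degree at most $N$, so reduction modulo $t^{N+1}$ loses nothing, and their coefficients agree modulo $N$. Now put $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{achieve}]
Given $x\in\mathscr T_n$, fix a positive integer $a\equiv x\bmod p^n$. We first show, by induction on the order, that for each finite $p$-group $G$ there are an $F\in\Z[G]$ and a power $q$ of $p$ with
\begin{equation}\label{seed}
M_G(F)=\ve(F)=a^q.
\end{equation}

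For the trivial group take $F=a$ and $q=1$. Otherwise choose a central element $z$ of order $p$, and let $F_1$ and $q_1$ satisfy \eqref{seed} for $K=G/\langle z\rangle$. Modulo $p$, the element $F_1-a$ lies in the augmentation ideal of $\mathbb F_p[K]$, which is nilpotent because $K$ is a $p$-group. Thus $F_1^r-a\equiv(F_1-a)^r\equiv0\bmod p$ for a large enough power $r$ of $p$. Choose $B\in\Z[G]$ whose image in $\Z[K]$ is $(F_1^r-a)/p$, and put
$$ F=(1+z+\cdots+z^{a-1})+(1+z+\cdots+z^{p-1})B. $$
The image of $F$ in $\Z[K]$ is $F_1^r$, so $\ve(F)=a^{q_1r}$.

Left multiplication by $F$ preserves the $p$ eigenspaces of $z$ on $\mathbb C[G]$, each of dimension $|K|$. The eigenspace for $1$ is isomorphic to $\mathbb C[K]$ and contributes $M_K(F_1^r)=a^{q_1r}$ to the determinant. On the eigenspace for a $p$th root of unity $w\neq1$, the element $F$ acts as the scalar $(1-w^a)/(1-w)$. These $p-1$ scalars have product $1$, since $p\nmid a$. This proves \eqref{seed} with $q=q_1r$.

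Now let $|G|=p^n$ and $\Sigma=\sum_{g\in G}g$. In the decomposition $\mathbb C[G]=\mathbb C\Sigma\oplus\ker\ve$, an element of the group ring acts on the first summand by its augmentation, and $\Sigma$ annihilates the second. By \eqref{seed}, $F$ has determinant $1$ on $\ker\ve$, and so
$$ M_G(F+m\Sigma)=a^q+mp^n\qquad(m\in\Z). $$
Since $x^p\equiv x\bmod p^n$, we have $a^q\equiv x\bmod p^n$, and a suitable $m$ gives the value $x$.
\end{proof}

\section{Some groups of larger exponent}\label{secLarger}

The hypothesis on the exponent in Theorem~\ref{main} cannot be dropped, since $1+p$ is a determinant for the cyclic group of order $p^2$ but is not in $\mathscr T_2$. The proof does adapt when the solutions of $g^p=1$ form a subgroup, which is then necessarily normal.

\begin{theorem}\label{general}
Let $G$ be a group of order $N=p^n$ in which $\Omega=\{g\in G : g^p=1\}$ is a subgroup. For $F\in\Z[G]$, let $\overline F$ be its image in $\Z[G/\Omega]$. Then
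$$ M_G(F)\equiv M_{G/\Omega}(\overline F)^{|\Omega|/p} \bmod N. $$
\end{theorem}

\begin{proof}
Let $\sigma$ be the endomorphism of $R$ with $\sigma(t)=t^p$, and define a multiplicative map $E\colon R[G]\to R$ by
$$ E(U)=\sigma\bigl(M_{G/\Omega}(\overline U)\bigr)^{|\Omega|/p}. $$
If $g\neq1$ has order $pd$, then its image in $G/\Omega$ has order $d$, and \eqref{binomial} gives
$$ E(1-t^kg)=(1-t^{kpd})^{N/(pd)}=M_G(1-t^kg). $$
For $g=1$, \eqref{power} gives $E(1-t^k)=(1-t^{kp})^{N/p}=M_G(1-t^k)$. By Lemma~\ref{factor}, therefore, $E(U)=M_G(U)$ for $U=1+t(F-1)$. Computed in $\Z[t]$, the polynomial $E(U)$ has degree at most $p\cdot|G/\Omega|\cdot|\Omega|/p=N$, so we may put $t=1$ as before.
\end{proof}

For odd $p$, the non-abelian group $G=\Z_{p^2}\rtimes\Z_p$ has $\Omega\cong\Z_p^2$ and $G/\Omega\cong\Z_p$. Theorem~\ref{general} then reads
$$ M_G(F)\equiv M_{\Z_p}(\overline F)^p \bmod p^3, $$
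which Panraksa \cite[Theorem~A(a)]{Panraksa} proved for the determinants coprime to $p$. Congruences of this type for abelian $p$-groups were obtained by De Silva, Mossinghoff, Pigno and Pinner \cite{DMPP}.

\end{document}
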